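\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lemma}[Thm]{Lemma}
\numberwithin{equation}{subsection}

\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Quot}{\mathrm{Quot}}
\newcommand{\Qmap}{\mathrm{Qmap}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
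\newcommand{\cO}{\mathcal{O}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\Bun}{\mathfrak{B}un}
\newcommand{\fPic}{\mathfrak{P}ic}
\newcommand{\MA}{\overline{\mathcal{M}}_{g,\cA}}
\newcommand{\WmodG}{W/\!\!/\G}

\begin{document}
\title{Stable quasimaps via Quot schemes and weighted curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ciocan-Fontanine, Kim and Maulik on the moduli of stable and $\epsilon$-stable quasimaps to a GIT quotient. One application of the Quot scheme removes the group from the problem. What remains is a statement about linear systems, which we deduce from the theory of weighted pointed curves.
\end{abstract}

\maketitle

\section{Introduction}

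This paper gives a simpler proof of the foundational theorem of quasimap theory.

Let a reductive group $\G$ act on an affine variety $W$, and let $X=\WmodG$ be a nonsingular GIT quotient. Spaces of maps from curves to $X$ can be compactified by letting the curve acquire nodes and the map acquire base points. This was done by Marian, Oprea and Pandharipande \cite{MOP} for Grassmannians, and by Ciocan-Fontanine and Kim \cite{CK1} for toric varieties. Versions with a stability parameter $\epsilon$ appear in \cite{MM,Toda}. Ciocan-Fontanine, Kim and Maulik unified these constructions by using maps to the stack $[W/\G]$. Their main theorem \cite[Theorems 4.1.2 and 7.1.6]{CKM} says that stable, or $\epsilon$-stable, quasimaps form a Deligne--Mumford stack of finite type which is proper over the affine quotient, and that its canonical obstruction theory is perfect if $W$ has lci singularities. See \cite{DI} for more general targets.

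Most of the work in the known proof goes into boundedness and properness. Boundedness is approached in \cite[\S3.2]{CKM} by reducing principal bundles to a Borel subgroup. Chang, Guo, Li, Li and Zhou reported a gap in that argument \cite[\S6]{CGLLZ1} and gave a new proof in a separate paper \cite{CGLLZ2}. Their proof uses Harder--Narasimhan reductions, the boundedness of semistable bundles for Levi subgroups, a convexity argument in the character group, and finite covers for disconnected groups. (It also allows finite stabilizers and strictly semistable points, which do not occur in the theorem considered here.) For properness, \cite{CKM} refers to \cite{CK1,MOP} for uniqueness of limits. It constructs limits by contracting rational tails of a stable map and extending a principal bundle, and then determines the lengths of the new base points by semicontinuity and a degree count.

Our proof rests on two observations.

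\begin{itemize}
\item The semi-invariants of $W$ turn a quasimap to $X$ into a quasimap to $\PP^N$, with the same curve and the same lengths. The covariants of $W$ exhibit the vector bundle of a faithful representation as a subsheaf of a sheaf depending only on this quasimap to $\PP^N$. The projectivity of the Quot scheme then shows that the morphism between the two moduli stacks is \emph{representable and proper}.

\item A quasimap to $\PP^N$ is $\epsilon$-stable exactly when its curve, with $M$ general members of the linear system marked with weight $\epsilon/M$, is stable in the sense of Hassett \cite{Has}.
\end{itemize}

The first observation reduces algebraicity, boundedness, finiteness of automorphisms, separatedness and properness to the case of $\PP^N$, all at once. No separate boundedness theorem is needed. Tori, parabolic subgroups, semistable bundles and the Hilbert--Mumford criterion do not appear, and it is irrelevant whether $\G$ is connected. The second observation settles the case of $\PP^N$ with no computation of lengths in the limit. We assume no theorem about quasimaps or stable quotients. The general results we quote are stated in \S2 and \S\ref{obs}.

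Several ingredients come from earlier work. The morphism to quasimaps to $\PP^N$ is in \cite[\S3]{CK2}, and the properness proof in \cite{CGLLZ1} also singles out projective space. Quot schemes are the basis of \cite{MOP,Toda}. A toric relative of our use of covariants is Cobos Rabano's embedding into quasimaps to a product of projective spaces \cite{Co}. Rigidifying a map by hyperplane sections goes back at least to \cite{FP}. For quasimaps to cones, stability is expressed through members of the linear system by Hashizume and Hattori \cite{HH}, \cite[Definition 6.1]{Hat}, and Hattori and Maeda \cite{HM} use such divisors to carry a quasimap through a contraction. From \cite{CKM} we keep the use of Hartogs' theorem together with the affineness of $W$ and $GL_r/\G$, the use of a stable map as a first approximation to a limit, and the argument for perfectness, which was already short. The contribution here is the relative properness statement, Theorem \ref{relative}, and the resulting proof of the whole theorem.

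Section 2 collects preliminary material. Section 3 recalls the definition of quasimaps and proves relative properness. The main theorem is stated and proved in Section 4. Section 5 derives two variants.

\section{Preliminaries}

We work over $\CC$. Curves are proper, connected and at worst nodal. Families of curves are projective \'etale locally on the base.

The letter $R$ denotes a complete discrete valuation ring over $\CC$ with algebraically closed residue field, and $K$ is its fraction field. To \emph{extend} $R$ is to replace it by its normalization in a finite extension of $K$. Such rings suffice for the valuative criteria, and such extensions are allowed in checking them \cite[Chapter 7]{LM}. A family $C$ over $R$ has generic fiber $C_K$ and closed fiber $C_0$.

Fix $g,k\geq0$. The stack $\Bun_\G$ of prestable $k$-pointed curves of genus $g$ with a principal $\G$-bundle is algebraic and locally of finite type, with quasi-compact separated diagonal; see \cite{HR}. For $\G=\CC^*$ we call it $\fPic$.

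\subsection{GIT quotients}\label{setup}
Let $\G$ be a reductive group acting on an affine variety $W=\Spec A$, and let $\theta$ be a character of $\G$. Put
$$\fX=[W/\G],\qquad Y=\Spec A^\G,$$
and let $L$ be the line bundle on $\fX$ defined by $\theta$. Our assumptions are those of \cite{CKM}: the $\theta$-stable locus $W^s$ is nonempty, nonsingular and equal to the semistable locus, and $\G$ acts freely on it. The open substack $X=[W^s/\G]$ of $\fX$ is then the scheme
$$\WmodG=\operatorname{Proj}\bigoplus_{m\geq0}\Gamma(\fX,L^m).$$

After replacing $\theta$ by a multiple, which is harmless (see \S\ref{defs}), we assume that this graded ring is generated over $A^\G$ by sections $s_0,\dots,s_N$ of $L$. They define a morphism
$$b:\fX\lra\fB:=Y\times[\CC^{N+1}/\CC^*]$$
with the following property:
\begin{equation}\label{closed}
b^{-1}(Y\times\PP^N)=X,\ \text{ and }\ X\to Y\times\PP^N\text{ is a closed embedding.}
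\end{equation}

\subsection{Covariants}
Choose a faithful representation $\G\subset SL(E)$, for instance by adding to any faithful representation the dual of its determinant. Let $r=\dim E$, and let $\cE$ be the associated vector bundle on $\fX$. Its determinant is trivial.

\begin{Lemma}\label{covariants}
For some $m$ and $n$ there is a homomorphism
$$\iota:\cE\lra(L^m)^{\oplus n}$$
on $\fX$ which is the inclusion of a subbundle over $X$.
\end{Lemma}

\begin{proof}
The affine schemes $X_i=\{s_i\neq0\}$ cover $X$. Choose finitely many sections $t_{ij}$ generating $\cE^\vee$ on $X_i$. They are equivariant $E^\vee$-valued functions on $\Spec A[1/s_i]$. Clearing denominators, we see that for large $m$ every $s_i^mt_{ij}$ extends to a section of $\cE^\vee\ot L^m$ on $\fX$. These extensions generate $\cE^\vee\ot L^m$ over $X$. Take them as the components of $\iota$.
\end{proof}

A map $T\to\fB$ consists of a map $T\to Y$ and a line bundle $\cL$ on $T$ with $N+1$ sections. Let $\fY\to\fB$ be the stack which classifies, in addition, a vector bundle $\cK$ of rank $r$ and a homomorphism $\cK\to(\cL^m)^{\oplus n}$. Explicitly,
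$$\fY=\big[\big(Y\times\CC^{N+1}\times\operatorname{Hom}(E,\CC^n)\big)/\bH\big],\qquad \bH=\CC^*\times GL(E).$$
The pair $(\cE,\iota)$ lifts $b$ to a morphism $\Phi:\fX\to\fY$ of finite type.

\begin{Lemma}\label{affine}
The morphism $\Phi$ is affine.
\end{Lemma}

\begin{proof}
The character $\theta$ and the representation $E$ embed $\G$ in $\bH$. Since $\G$ is reductive, $\bH/\G$ is affine \cite{Mat}. The morphisms $\fX\to B\G\to B\bH$ have fibers $W$ and $\bH/\G$, so they are affine. So is $\fY\to B\bH$. A morphism between two stacks affine over $B\bH$ is affine.
\end{proof}

\subsection{Sections of affine morphisms}
Let $C\to S$ be a flat projective morphism of noetherian schemes, and let $F$ be a vector bundle on $C$. We use two results of Grothendieck; see \cite{Ni}. First, the flat families of quotients of $F$ with a given Hilbert polynomial are represented by a projective $S$-scheme. Second, the functor $T\mapsto\Gamma(C_T,F_T)$ is represented by $\Spec\Sym\cG$ for a coherent sheaf $\cG$ on $S$ \cite[7.7.6]{EGA}. The next two lemmas are standard.

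\begin{Lemma}\label{sections}
Let $Z\to C$ be affine and of finite type. The functor $\Sec(Z):T\mapsto\operatorname{Hom}_C(C_T,Z)$ is represented by a scheme which is affine and of finite type over $S$.
\end{Lemma}

\begin{proof}
We may assume that $S$ is affine, so that every coherent sheaf on $C$ is a quotient of a vector bundle. Choosing generators and relations for the $\cO_C$-algebra $\cO_Z$, we write $Z$ as the preimage of the zero section under a $C$-morphism $\Tot F_0\to\Tot F_1$ between total spaces of vector bundles. Then $\Sec(Z)=\Sec(\Tot F_0)\times_{\Sec(\Tot F_1)}S$.
\end{proof}

Let $C$ be a family of curves over $R$. An open subset $V\subset C$ is \emph{big} if its complement is a finite set of closed points of $C_0$.

\begin{Lemma}[Hartogs]\label{hartogs}
A section of an affine $C$-scheme over a big open set extends uniquely to $C$. In particular, this holds for sections and for isomorphisms of line bundles.
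\end{Lemma}

\begin{proof}
The local rings of $C$ at closed points are Cohen--Macaulay of dimension two. Hence $j_*\cO_V=\cO_C$ for the inclusion $j:V\to C$.
\end{proof}

\subsection{Weighted curves}\label{weighted}
A \emph{weighted curve} $(C,\Delta)$ is a family of curves with a divisor $\Delta=\sum a_jq_j$, where the $q_j$ are sections in the smooth locus, the $a_j$ are positive rational numbers, and the sections through any one point have total weight at most $1$. It is \emph{stable} if $\omega_C(\Delta)$ is relatively ample. Over $R$, all these conditions can be checked on the closed fiber.

We quote three facts.
\begin{enumerate}
\item[(A)] Fix rational weights $\cA=(a_j)$ in $(0,1]$ with $2g-2+\sum a_j>0$. Stable weighted curves of genus $g$ with numbered sections of these weights form a proper Deligne--Mumford stack $\MA$ \cite[Theorem 2.1]{Has}.
\item[(B)] A pointed stable map to $\PP^N$ over $K$ extends to one over $R$, after extending $R$ \cite[\S4]{FP}.
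\item[(C)] A family of prestable curves with at least three markings has a stabilization morphism. It successively contracts the unstable components of each fiber and is an isomorphism elsewhere \cite{Kn}.
\end{enumerate}

The following is a case of Hassett's reduction \cite[Proposition 3.7 and \S4]{Has}. We include a proof.

\begin{Lemma}\label{contract}
Let $(\widehat C,\widehat\Delta)$ be a weighted curve over $R$ with stable generic fiber. There is an $R$-morphism $c:\widehat C\to C$, which is an isomorphism over a big open subset of $C$, such that $(C,c_*\widehat\Delta)$ is a stable weighted curve.
\end{Lemma}

\begin{proof}
Suppose that $\omega(\widehat\Delta)$ has degree $\leq0$ on a component $\Gamma$ of $\widehat C_0$. The total degree is positive, so $\Gamma\neq\widehat C_0$. By adjunction $\Gamma\cong\PP^1$, and $\Gamma$ has either one node and weight at most $1$, or two nodes and weight $0$.

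Choose three disjoint auxiliary sections through smooth points of each of the other components, and stabilize with respect to the auxiliary sections alone. In the closed fiber exactly $\Gamma$ is contracted. Nothing is contracted in the geometric generic fiber: each of its components has positive $\omega(\widehat\Delta)$-degree, so does not specialize to $\Gamma$ alone, and therefore carries at least three auxiliary points. The image of $\Gamma$ is a smooth point of weight at most $1$ or a node of weight $0$. We obtain a weighted curve with fewer components in its closed fiber, and conclude by induction.
\end{proof}

\section{Quasimaps and their linear systems}

\subsection{Stability conditions}\label{defs}
The definitions are those of \cite{CKM}.

\begin{Def}
A \emph{prestable quasimap} to $X$ is a prestable pointed curve $(C,p)=(C,p_1,\dots,p_k)$ of genus $g$ with a morphism $u:C\to\fX$ such that $C\setminus u^{-1}(X)$ is a finite set of smooth unmarked points, the \emph{base points}. Its \emph{class} is the homomorphism $\beta:\operatorname{Pic}(\fX)\to\ZZ$ given by $L'\mapsto\deg u^*L'$, and its \emph{degree} is $d=\beta(L)$.
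\end{Def}

A morphism $C\to\fX$ is the same as a principal $\G$-bundle $P$ with a section of $P\times_\G W$. A family of quasimaps is a family of pointed curves with a morphism to $\fX$, all conditions being imposed on geometric fibers. The \emph{length} of a base point $x$ is
$$\ell(x)=\min\left\{\tfrac1m\ord_x(u^*s)\ :\ m>0,\ s\in\Gamma(\fX,L^m)\right\}.$$
Other points have length zero.

\begin{Def}
Let $\epsilon>0$ be rational. A prestable quasimap is \emph{$\epsilon$-stable} if $\omega_C(\sum p_i)\ot(u^*L)^\epsilon$ is ample and $\epsilon\ell(x)\leq1$ for all $x$. It is \emph{stable} if $\omega_C(\sum p_i)\ot(u^*L)^\epsilon$ is ample for all $\epsilon>0$.
\end{Def}

Replacing $(\theta,\epsilon)$ by $(m\theta,\epsilon/m)$ changes neither condition. This justifies the normalization made in \S\ref{setup}. Every section of $L^m$ is now a form of degree $m$ in the $s_i$ with coefficients in $A^\G$, so
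\begin{equation}\label{length}
\ell(x)=\min_i\ord_x(u^*s_i).
\end{equation}

On each component $\Gamma$ of $C$ some $u^*s_i$ is nonzero. Hence $d_\Gamma=\deg u^*L|_\Gamma$ satisfies $0\leq\ell(x)\leq d_\Gamma\leq d$ for $x\in\Gamma$. Suppose that $\epsilon d\leq1$. Then the length condition is automatic. Moreover, if $e_\Gamma$ is the degree of $\omega_C(\sum p_i)$ on $\Gamma$, then $e_\Gamma+\epsilon d_\Gamma>0$ means that either $e_\Gamma>0$, or $e_\Gamma=0$ and $d_\Gamma>0$. Therefore
\begin{equation}\label{small}
\text{stability is $\epsilon$-stability for any $\epsilon$ with $\epsilon d\leq1$.}
\end{equation}

\subsection{The linear system of a quasimap}\label{linear}
Let $\fQ(X,d)$ be the stack of prestable quasimaps of degree $d$, and let $\Qmap^\epsilon_{g,k}(X,d)$ be the substack of $\epsilon$-stable ones.

A quasimap to $\PP^N=\CC^{N+1}/\!\!/\CC^*$ is a tuple $(C,p,\cL,\sigma)$, where $\cL$ is a line bundle with sections $\sigma=(\sigma_0,\dots,\sigma_N)$. By Lemma \ref{sections}, all such tuples form a stack which is affine and of finite type over $\fPic$. Prestability is an open condition, because the base locus of a family is proper over the base. So $\fQ(\PP^N,d)$ is an algebraic stack of finite type over $\fPic$.

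For a family of quasimaps to $X$ with curve $\pi:C\to S$, the composite $C\to\fX\to Y$ factors uniquely through $S$, since $Y$ is affine and $\pi_*\cO_C=\cO_S$. Composition with $b$ thus defines a morphism
$$\Psi:\fQ(X,d)\lra Y\times\fQ(\PP^N,d),$$
with $\cL=u^*L$ and $\sigma_i=u^*s_i$. By \eqref{length},
\begin{equation}\label{preimage}
\Qmap^\epsilon_{g,k}(X,d)=\Psi^{-1}\big(Y\times\Qmap^\epsilon_{g,k}(\PP^N,d)\big).
\end{equation}

\subsection{Relative properness}
No stability condition is involved in the next result.

\begin{Thm}\label{relative}
The morphism $\Psi$ is representable and proper.
\end{Thm}

\begin{proof}
The assertion is smooth local on the target. Let $S\to Y\times\fQ(\PP^N,d)$ be a morphism from a connected scheme of finite type, with quasimap $(C,p,\cL,\sigma)$ and $C\to S$ projective. It defines $\tau:C\to\fB$. Let $F\to S$ be the pullback of $\Psi$. By \eqref{closed},
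$$F(T)=\{\text{lifts $u:C_T\to\fX$ of $\tau_T:C_T\to\fB$}\}.$$
We show that $F$ is a proper $S$-scheme. Put $\cN=(\cL^m)^{\oplus n}$, and let $U=\tau^{-1}(Y\times\PP^N)$ be the complement of the base locus.

\smallskip
\emph{Step 1: $F$ is a separated $S$-scheme of finite type.}
Let $\Quot$ be the projective $S$-scheme of subsheaves $\cK\subset\cN$ with flat quotient and with the Hilbert polynomial of $\cO^{\oplus r}$. Let $\Quot^\circ$ be the open subscheme where $\cK$ is locally free, necessarily of rank $r$.

Let $u\in F(T)$. By Lemma \ref{covariants}, $u^*\iota:u^*\cE\to\cN_T$ is a subbundle over $U_T$. The fibers of $C_T$ are reduced and $U_T$ is dense in each of them, so $u^*\iota$ is injective on every fiber. It is therefore injective with $T$-flat cokernel. Since $\det\cE$ is trivial, Riemann--Roch shows that $u^*\cE$ has the Hilbert polynomial of $\cO^{\oplus r}$. We obtain a morphism $F\to\Quot^\circ$.

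The universal subsheaf defines a lift $C_{\Quot^\circ}\to\fY$ of $\tau$. Let
$$Z=C_{\Quot^\circ}\times_\fY\fX.$$
To lift $\tau_T$ to $\fX$ is to lift it to $\fY$ and then along $\Phi$. We have just seen that the first lift must be given by a point of $\Quot^\circ(T)$. Hence $F=\Sec(Z)$ over $\Quot^\circ$. By Lemmas \ref{affine} and \ref{sections}, $F$ is a scheme, affine and of finite type over $\Quot^\circ$.

\smallskip
\emph{Step 2: limits exist.}
Let $\Spec R\to S$ and $u_K\in F(K)$ be given, and write $C,U,\cN,\tau$ for the pullbacks to $R$. The morphism $\tau:U\to Y\times\PP^N$ factors through the closed subscheme $X$, because it does so on the schematically dense open subset $U_K$. By \eqref{closed}, the resulting lift over $U$ agrees with $u_K$ on $U_K$. The two glue to a lift $u_V$ over the big open set $V=U\cup C_K$.

The point of $\Quot(K)$ given by $u_K$ extends to a point $\cK\subset\cN$ of $\Quot(R)$. Over $V$, both $\cK$ and $u_V^*\cE$ are subsheaves of $\cN$ with $R$-flat quotient, and they have the same generic fiber. So they are equal. A point $x\notin V$ is a smooth point of $C_0$. The subsheaf $\cK|_{C_0}$ of $\cN|_{C_0}$ is torsion-free, hence free at $x$, and by flatness $\cK$ is free at $x$ too.

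Thus $\cK$ is a point of $\Quot^\circ(R)$, and $u_V$ is a section over $V$ of the pullback of $Z$ to $C$. This pullback is affine over $C$, so the section extends by Lemma \ref{hartogs}. This is the required point of $F(R)$.
\end{proof}

\section{Moduli of stable quasimaps}

\subsection{The main theorem}
Let $W,\G,\theta$ be as in \S\ref{setup}, and let $\beta$ be any homomorphism $\operatorname{Pic}(\fX)\to\ZZ$.

\begin{Thm}[Ciocan-Fontanine, Kim, Maulik]\label{main}
Let $Q$ be the stack $\Qmap_{g,k}(X,\beta)$ of stable quasimaps of class $\beta$, or the stack $\Qmap^\epsilon_{g,k}(X,\beta)$ of $\epsilon$-stable ones for a rational $\epsilon>0$.
\begin{enumerate}
\item $Q$ is a separated Deligne--Mumford stack of finite type, and the natural morphism $Q\to Y=\Spec A^\G$ is proper. If $X$ is projective, $Q$ is proper over $\CC$.
\item $Q$ has a canonical obstruction theory relative to $\Bun_\G$, which is perfect if $W$ has at worst lci singularities.
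\end{enumerate}
\end{Thm}

Part (1) reduces to the following special case.

\begin{Prop}\label{projective}
$\Qmap^\epsilon_{g,k}(\PP^N,d)$ is an open substack of $\fQ(\PP^N,d)$, and is a proper Deligne--Mumford stack.
\end{Prop}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By \eqref{small} it suffices to treat $\epsilon$-stability. Put $d=\beta(L)$. By Theorem \ref{relative} and \eqref{preimage}, $\Qmap^\epsilon_{g,k}(X,d)$ is representable and proper over $Y\times\Qmap^\epsilon_{g,k}(\PP^N,d)$. By Proposition \ref{projective} it is a Deligne--Mumford stack, proper over $Y$, and in particular separated and of finite type. Degrees of line bundles are constant in connected families, so $Q$ is a union of its connected components. If $X$ is projective, its image in $Y$ is finite and contains the image of $Q$, so $Q$ is proper over $\CC$.
\end{proof}

Proposition \ref{projective} is proved in the next three subsections, and part (2) in \S\ref{obs}.

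\subsection{General members of the linear system}
We may assume that $d\geq0$ and $2g-2+k+\epsilon d>0$, since otherwise there are no $\epsilon$-stable quasimaps. Fix a positive integer $M\geq\epsilon d$. Let $\cA$ consist of $k$ weights equal to $1$ and $Md$ weights equal to $\epsilon/M$.

Consider a curve $C$ over an algebraically closed field containing $\CC$, with smooth points $p_1,\dots,p_k$, a line bundle $\cL$ of degree $d$, and sections $\sigma_0,\dots,\sigma_N$. Let $h=(h_1,\dots,h_M)$ be linear forms on $\CC^{N+1}$, and let $D_a$ be the zero scheme of $h_a(\sigma)\in\Gamma(C,\cL)$. We call $h$ \emph{good} if every $D_a$ is a finite subscheme of the smooth locus and the divisor
$$\Delta_h=\sum_{i=1}^kp_i+\frac{\epsilon}{M}\sum_{a=1}^MD_a$$
makes $(C,\Delta_h)$ a weighted curve.

\begin{Lemma}\label{good}
A good $h$ exists if and only if $(C,p,\cL,\sigma)$ is a prestable quasimap with $\epsilon\ell(x)\leq1$ for all $x$. Finitely many such quasimaps have a common good $h$. If $h$ is good, the quasimap is $\epsilon$-stable if and only if $(C,\Delta_h)$ is stable.
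\end{Lemma}

\begin{proof}
Let $h$ be good. The $p_i$ have weight $1$, so they are distinct and lie outside $D_1$. All common zeros of the $\sigma_i$ lie in $D_1$, so we have a prestable quasimap. Every $D_a$ has multiplicity at least $\ell(x)$ at $x$. Hence $\epsilon\ell(x)\leq\operatorname{mult}_x\Delta_h\leq1$.

Conversely, removing the base divisor $B=\sum\ell(x)x$ gives a morphism $f:C\to\PP^N$ with $\cL=f^*\cO(1)\ot\cO(B)$. Choose the hyperplanes $H_a=\{h_a=0\}$ one at a time, so that $H_a$ misses the images of the nodes, the markings, the base points, one point of each component, and $D_1,\dots,D_{a-1}$. This only asks $H_a$ to miss a finite set. Since $\CC$ is infinite, it can be done, also for finitely many quasimaps at once. Then $D_a=B+f^*H_a$, and the divisors $f^*H_a$ are disjoint from each other and from the nodes, markings and base points. So $\Delta_h$ has weight $1$ at a marking, weight $\epsilon\ell(x)\leq1$ at a base point, and weight at most $\epsilon d/M\leq1$ elsewhere.

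Finally, $\cO(D_a)\cong\cL$ for every $a$. Thus $\omega_C(\Delta_h)$ and $\omega_C(\sum p_i)\ot\cL^\epsilon$ have the same degree on each component.
\end{proof}

Suppose that $h$ is good for the closed fiber of a family over $R$. Then each $D_a$ is a Cartier divisor in the smooth locus, finite and flat over $R$. After extending $R$ it is a sum of $d$ sections, and $(C,\Delta_h)$ is a weighted curve over $R$ with weights $\cA$.

\subsection{Finite type and automorphisms}
Ampleness is an open condition. In a family of prestable quasimaps, the points with $\epsilon\ell(x)>1$ are those where the relative jets of order $\lfloor1/\epsilon\rfloor$ of all $\sigma_i$ vanish. They form a closed subset of the base locus, which is proper over the base. So $\Qmap^\epsilon_{g,k}(\PP^N,d)$ is open in $\fQ(\PP^N,d)$, and hence of finite type over $\fPic$.

Define $\MA\to\fPic$ by keeping the first $k$ sections as markings and taking the line bundle of the sum of the next $d$ sections. By Lemma \ref{good} and the isomorphism $\cL\cong\cO(D_1)$, its image contains that of $\Qmap^\epsilon_{g,k}(\PP^N,d)$. By (A), this image lies in a quasi-compact open substack of $\fPic$. Therefore $\Qmap^\epsilon_{g,k}(\PP^N,d)$ is of finite type over $\CC$.

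An automorphism of an $\epsilon$-stable quasimap is determined by its action on $C$, because $\sigma$ generates $\cL$ on a dense open set. It preserves $\Delta_h$, so a subgroup of finite index fixes every point of $\Delta_h$. For good $h$, this subgroup is finite by (A). In characteristic zero finite group schemes are reduced, so the stack is Deligne--Mumford.

\subsection{Properness}
We check the two halves of the valuative criterion.

\smallskip
\emph{Uniqueness.}
Let $(C,p,\cL,\sigma)$ and $(C',p',\cL',\sigma')$ be $\epsilon$-stable families over $R$, with an isomorphism over $K$. Choose $h$ good for both closed fibers. Extend $R$, and number the sections of $D_a$ and $D'_a$ compatibly over $K$. By Lemma \ref{good} we have two $R$-points of $\MA$ with an isomorphism over $K$. By (A) it extends, and we identify $(C,p)$ with $(C',p')$.

Let $U$ be the complement of both base loci. The two morphisms $U\to\PP^N$ agree on $U_K$, hence on $U$. So there is a unique isomorphism $\cL|_U\to\cL'|_U$ taking $\sigma$ to $\sigma'$. It glues with the given one to an isomorphism over the big open set $U\cup C_K$. By Lemma \ref{hartogs} this extends to $C$, and the extension still takes $\sigma$ to $\sigma'$.

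\smallskip
\emph{Existence.}
Let $(C_K,p,\cL_K,\sigma_K)$ be $\epsilon$-stable over $K$. After extending $R$, its base divisor is $\sum\ell_jy_j$, with distinct $K$-points $y_j$ and $\epsilon\ell_j\leq1$. Removing it gives a morphism $f_K:C_K\to\PP^N$. Mark the $p_i$, the $y_j$, and enough further points to make $f_K$ a stable map. After extending $R$, (B) gives an extension $f:\widehat C\to\PP^N$ in which the $p_i$ and $y_j$ are disjoint sections in the smooth locus. Put
$$\widehat\cL=f^*\cO(1)\ot\cO\big(\textstyle\sum\ell_jy_j\big),$$
with the sections $\widehat\sigma_i$ induced by the coordinates of $\PP^N$. This is a prestable family extending the given quasimap, and the base points of its closed fiber have lengths $\ell_j$. By Lemma \ref{good} there is a good $h$ for the closed fiber. Extending $R$ again, we get a weighted curve $(\widehat C,\widehat\Delta_h)$. Its generic fiber is stable, by the last assertion of the same lemma.

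Let $c:\widehat C\to C$ be given by Lemma \ref{contract}, and let $V\subset C$ be a big open set over which $c$ is an isomorphism. Let $D_a$ be the sum of the images of the $d$ sections making up $\widehat D_a$, and put $\cL=\cO_C(D_1)$. Over $V$, the section $h_1(\widehat\sigma)$ identifies $\widehat\cL$ with $\cL$. By Lemma \ref{hartogs}, the $\widehat\sigma_i|_V$ extend to sections $\sigma_i$ of $\cL$.

Over $V$, the section $h_a(\sigma)$ defines an isomorphism $\cO(D_a)\to\cL$. This isomorphism extends by Lemma \ref{hartogs}, so the zero scheme of $h_a(\sigma)$ on $C$ is exactly $D_a$. Mark $C$ by the images of the $p_i$. Then the divisor $\Delta_h$ of $(C,p,\cL,\sigma)$ is $c_*\widehat\Delta_h$, and $(C,\Delta_h)$ is a stable weighted curve. By Lemma \ref{good}, $(C,p,\cL,\sigma)$ is an $\epsilon$-stable family. Its generic fiber is the given quasimap.

This completes the proof of Proposition \ref{projective}. \qed

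\subsection{The obstruction theory}\label{obs}
We prove Theorem \ref{main}(2), following \cite[\S\S4.4--4.5]{CKM}. Let $\fP\to\fC$ be the universal bundle on the universal curve over $\Bun_\G$, and let $\varrho:\fP\times_\G W\to\fC$ be the projection. Prestability is an open condition, and so is $\epsilon$-stability by \eqref{preimage} and Proposition \ref{projective}. Hence $Q$ is open in the stack of sections of $\varrho$. Let $\pi$ be its universal curve and $u$ the universal section.

We use a general fact of deformation theory. Let $\varrho$ be an affine morphism of finite type to a family of curves over a locally noetherian algebraic stack. Then the stack of sections of $\varrho$ has a canonical relative obstruction theory, given by the complex
$$E^\bullet=R\pi_*\big(Lu^*\LL_\varrho\ot\omega_\pi\big)[1]$$
\cite[Theorem 1.1]{Webb}; compare \cite[\S6]{BF}. This gives the first assertion. When $\LL_\varrho$ is perfect, duality identifies $E^\bullet$ with the complex $(R\pi_*Lu^*\LL_\varrho^\vee)^\vee$ used in \cite{CKM}.

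Now suppose that $W$ is lci. Embed it equivariantly in a representation $\mathbb{V}$, with ideal $I$. Then
$$\LL_W\simeq[I/I^2\to\Omega_{\mathbb{V}}|_W]$$
is a complex of equivariant vector bundles in degrees $-1$ and $0$. Its differential is the inclusion of a subbundle over the nonsingular open set $W^s$. So $Lu^*\LL_\varrho$ is a two-term complex of vector bundles, and on each geometric fiber $C$ of $\pi$ its differential is generically injective, hence injective. The restriction of the complex to $C$ is thus quasi-isomorphic to a sheaf $\cG$ in degree $0$.

Since $\pi$ is flat and proper, $E^\bullet$ is a perfect complex and its formation commutes with base change. Its fiber at the point in question is $R\Gamma(C,\cG\ot\omega_C)[1]$, which has cohomology only in degrees $-1$ and $0$. Therefore $E^\bullet$ has perfect amplitude in $[-1,0]$. \qed

\section{Variants}

\subsection{Boundedness on a fixed curve}
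Step 1 of the proof of Theorem \ref{relative} uses only that $U$ is dense in every fiber, so it applies also when base points lie at nodes. On a fixed curve, the line bundles with degree between $0$ and $d$ on each component form a bounded family, and so do their $(N+1)$-tuples of sections. It follows that all quasimaps of degree $d$ from a fixed curve to $X$, prestable or not, form a bounded family. This recovers \cite[Theorem 3.2.4]{CKM}.

\subsection{A parametrized component}
Let $D$ be a nonsingular projective curve. In \cite[\S7.2]{CKM}, a quasimap is equipped with a morphism $\varphi:C\to D$ such that $\varphi_*[C]=[D]$, and ampleness is required only on the components contracted by $\varphi$. This is a special case of Theorem \ref{main}; compare \cite{CK3}.

Indeed, let $W'$ be the affine cone over a projectively normal embedding of $D$. Let $\G\times\CC^*$ act on $W\times W'$, with character $(\theta,a)$ for an integer $a>2/\epsilon$. The quotient is $X\times D$. The length of a point is $\ell(x)+a\ell'(x)$, where the integer $\ell'(x)$ is the length for the second factor. So $\epsilon$-stability forces $\ell'=0$, and the second factor is a morphism $\varphi:C\to D$.

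The condition $\varphi_*[C]=[D]$ is open and closed. Ampleness is automatic on the component mapping onto $D$, since $a\epsilon>2$, and is unchanged on the other components. Hence the parametrized moduli stack is Deligne--Mumford and proper over $Y$. If $W$ is lci, the argument of \S\ref{obs} shows that the obstruction theory is perfect, because the sections stay in the lci open set $W\times(W'\setminus\{0\})$. Taking $\epsilon d\leq1$, we recover \cite[Theorem 7.2.2]{CKM}.

\begin{thebibliography}{99}

\bibitem{BF} K. Behrend and B. Fantechi, \emph{The intrinsic normal cone}, Invent. Math. 128 (1997), 45--88.

\bibitem{CGLLZ1} H.-L. Chang, S. Guo, J. Li, W.-P. Li and Y. Zhou, \emph{Stability conditions in the mathematical Gauged Linear Sigma Model}, arXiv:2312.11174.

\bibitem{CGLLZ2} H.-L. Chang, S. Guo, J. Li, W.-P. Li and Y. Zhou, \emph{A boundedness theorem for principal bundles on curves}, arXiv:2312.11197.

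\bibitem{CK1} I. Ciocan-Fontanine and B. Kim, \emph{Moduli stacks of stable toric quasimaps}, Adv. Math. 225 (2010), 3022--3051.

\bibitem{CK2} I. Ciocan-Fontanine and B. Kim, \emph{Wall-crossing in genus zero quasimap theory and mirror maps}, arXiv:1304.7056.

\bibitem{CK3} I. Ciocan-Fontanine and B. Kim, \emph{Big $I$-functions}, arXiv:1401.7417.

\bibitem{CKM} I. Ciocan-Fontanine, B. Kim and D. Maulik, \emph{Stable quasimaps to GIT quotients}, J. Geom. Phys. 75 (2014), 17--47; arXiv:1106.3724.

\bibitem{Co} A. Cobos Rabano, \emph{The contraction morphism between maps and quasimaps to toric varieties}, arXiv:2412.16295.

\bibitem{DI} A. Di Lorenzo and G. Inchiostro, \emph{Stable maps to quotient stacks with a properly stable point}, arXiv:2411.16141.

\bibitem{FP} W. Fulton and R. Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. 62, Part 2, Amer. Math. Soc., 1997, 45--96.

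\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, seconde partie}, Publ. Math. IH\'ES 17 (1963).

\bibitem{HR} J. Hall and D. Rydh, \emph{Coherent Tannaka duality and algebraicity of Hom-stacks}, Algebra Number Theory 13 (2019), 1633--1675.

\bibitem{HH} K. Hashizume and M. Hattori, \emph{K-moduli of quasimaps and on quasi-projectivity of moduli of K-stable Calabi--Yau fibrations over curves}, arXiv:2504.21519.

\bibitem{Has} B. Hassett, \emph{Moduli spaces of weighted pointed stable curves}, Adv. Math. 173 (2003), 316--352.

\bibitem{Hat} M. Hattori, \emph{On positivity of CM line bundles on the moduli space of klt good minimal models with $\kappa=1$}, arXiv:2601.18208.

\bibitem{HM} M. Hattori and Y. Maeda, \emph{K-moduli wall crossing for quasimaps to a projective variety}, arXiv:2610.10784.

\bibitem{Kn} F. Knudsen, \emph{The projectivity of the moduli space of stable curves, II}, Math. Scand. 52 (1983), 161--199.

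\bibitem{LM} G. Laumon and L. Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem{MOP} A. Marian, D. Oprea and R. Pandharipande, \emph{The moduli space of stable quotients}, Geom. Topol. 15 (2011), 1651--1706.

\bibitem{Mat} Y. Matsushima, \emph{Espaces homog\`enes de Stein des groupes de Lie complexes}, Nagoya Math. J. 16 (1960), 205--218.

\bibitem{MM} A. Musta\c t\u a and M. A. Musta\c t\u a, \emph{Intermediate moduli spaces of stable maps}, Invent. Math. 167 (2007), 47--90.

\bibitem{Ni} N. Nitsure, \emph{Construction of Hilbert and Quot schemes}, in Fundamental algebraic geometry, Math. Surveys Monogr. 123, Amer. Math. Soc., 2005.

\bibitem{Toda} Y. Toda, \emph{Moduli spaces of stable quotients and wall-crossing phenomena}, Compos. Math. 147 (2011), 1479--1518.

\bibitem{Webb} R. Webb, \emph{The moduli of sections has a canonical obstruction theory}, Forum Math. Sigma 10 (2022); arXiv:2109.03377.

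\end{thebibliography}

\end{document}
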